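# Bundle gerbes and discontinuous sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathbf C^\times$ bundle with a chosen section, not required to be continuous, has no automorphisms, so such bundles form a sheaf of abelian groups. I show that a bundle gerbe is an ordinary one-cocycle with values in this sheaf. Murray's theorem that bundle gerbes realise three dimensional integral cohomology can then be read from a single exact sequence. The sequence gives the obstruction to triviality, the curving and its three-form, and the realisation of every class on the path fibration of any connected manifold.

**Mathematics Subject Classification:** 55R65, 55N30, 53C08.

## 1. Introduction

In [1] Murray introduced bundle gerbes as geometric representatives of $H^3(M,\mathbf Z)$. Let $\pi\colon Y\to M$ be a fibration, or more generally a surjective submersion, and write $Y^{[p]}$ for its $p$-fold fibre product. A *bundle gerbe* on $Y$ is a principal $\mathbf C^\times$ bundle $P\to Y^{[2]}$ with a smooth associative product
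$$P_{(x,y)}\otimes P_{(y,z)}\xrightarrow{\ \sim\ } P_{(x,z)}.$$
A bundle $Q\to Y$ gives a bundle gerbe $\delta Q$, with fibres $Q_x^*\otimes Q_y$ and with contraction as its product. Bundle gerbes isomorphic to some $\delta Q$ are called *trivial*. A *bundle gerbe connection* is a connection on $P$ which the product preserves.

Take local sections $s_\alpha\colon U_\alpha\to Y$ over a cover of $M$ so fine that $P$ has smooth sections $\sigma_{\alpha\beta}$ along $(s_\alpha,s_\beta)$. The equation
$$\sigma_{\alpha\beta}\,\sigma_{\beta\gamma}=\sigma_{\alpha\gamma}\,g_{\alpha\beta\gamma}\tag{1.1}$$
defines a cocycle $g$. Its class in $H^2(M,\underline{\mathbf C}^\times)\simeq H^3(M,\mathbf Z)$ is the *Dixmier-Douady class* $DD(P)$. Here $\underline{\mathbf C}^\times$ is the sheaf of smooth nowhere zero functions.

I shall prove the main result of [1] in the following form.

**Theorem.**

**(A)** *A bundle gerbe $P$ is trivial if and only if $DD(P)=0$.*

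**(B)** *Every bundle gerbe has a bundle gerbe connection. Every such connection $\nabla$ has a curving, that is, a two-form $f$ on $Y$ such that the curvature of $\nabla$ is $F_\nabla(x,y)=f(y)-f(x)$. For every curving there is a unique three-form $\omega$ on $M$ with $df=\pi^*\omega$. It is closed, and $\omega/2\pi i$ represents the image of $DD(P)$ in de Rham cohomology.*

**(C)** *A class $a\in H^3(M,\mathbf Z)$ is the Dixmier-Douady class of a bundle gerbe on $Y$ if and only if $\pi^*a=0$. In that case every closed form representing $a$ occurs as $\omega/2\pi i$. In particular, every class and every closed integral three-form on a connected finite dimensional manifold comes from a bundle gerbe on its path fibration.*

In [1] the three parts have separate proofs, and those of (A) and (B) are essentially retained in the survey [2]. Part (A) uses a clutching construction, and (B) uses a complex of forms on all the $Y^{[p]}$. Part (C) is proved for the path fibration of a $2$-connected manifold, using spanning surfaces and the Wess-Zumino-Witten action.

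A class is easily realised on the disjoint union of an open cover [2], but that is in general not a fibration. To obtain a fibration over a general $M$ one can use principal $B\mathbf C^\times$ bundles [3], which need Gajer's smooth structure on that group [4], or transgression to the loop space [5]. The most direct treatment I know is that of Kottke and Melrose [6, §2]. They obtain (A) and the criterion in (C), in the continuous category, from a double complex of Čech cochains on the $Y^{[p]}$. For this they must refine covers of all these spaces compatibly with the projections and local sections. A related exact sequence for central extensions of Lie groupoids appears in [7, §2].

The proof given here needs no classifying space, loop space geometry or compatible system of covers. If smoothness is ignored, every bundle gerbe is $Y^{[2]}\times\mathbf C^\times$ with the obvious product. All the information therefore lies in the smooth structure, and this is a one-cocycle with values in a sheaf $\mathcal D$. Part (A) and the criterion in (C) become exactness at two neighbouring terms of one sequence. The same sequence, applied to differential forms, produces $f$ and $\omega$.

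The tools are old. Discontinuous sections are Godement's device [8], and $\mathcal D$ imitates the sheaf of Cartier divisors. Lowering the degree of a gerbe by passing to a quotient sheaf occurs in [9, §5.2] and in [3, 4]. Section 3 is the usual theory of transition functions, and its local contraction is the one in [1, §8]. The patching of connections and the final Čech-de Rham step in Section 5 are Murray's. What I believe to be new is the observation that, for this particular sheaf, every bundle gerbe is itself a cocycle on the given $Y$.

I leave out the assertion in [1, §13] that non-trivial bundle gerbes need infinite dimensional fibres. It is false in that generality and was corrected in [10].

Section 2 defines $\mathcal D$ and Section 3 proves the exact sequence. Section 4 identifies bundle gerbes with cocycles and deduces (A) and the criterion in (C). Section 5 deals with connections and Section 6 with the path fibration.

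Manifolds may be infinite dimensional, with a submersion understood to be locally a projection. I assume that $M$ and $Y$ are metrisable and that their open subsets have smooth partitions of unity. For (A) this is needed only of $M$. Forms are complex valued. I use basic sheaf cohomology and de Rham's theorem, as in [8] or [9, Chapter 1], but no results about gerbes.

## 2. Marked bundles

A *marking* of a $\mathbf C^\times$ bundle $L\to X$ is a choice of one point $e(x)$ in each fibre, with no continuity required. An isomorphism of marked bundles is a smooth isomorphism over $X$ which takes one marking to the other. Let $\mathcal D(X)$ be the set of isomorphism classes. It is an abelian group under tensor product, which I write additively, and its elements pull back along smooth maps.

An equivariant map of fibres is determined by its value at one point, so there is at most one isomorphism between two marked bundles. Hence local isomorphisms agree on overlaps and patch together. For the same reason, marked bundles which are isomorphic on overlaps satisfy the cocycle condition and patch together. Thus $\mathcal D$ is a sheaf.

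Let $\mathcal G$ be the sheaf of *all* functions into $\mathbf C^\times$, and send a function $u$ to the product bundle marked by $u^{-1}$. This is zero in $\mathcal D$ exactly when $u$ is smooth. If a marked bundle $(L,e)$ has a smooth section $\sigma=eu$, then its class is the image of $u$. Such sections exist locally, so there is an exact sequence
$$1\to\underline{\mathbf C}^\times\to\mathcal G\to\mathcal D\to0.\tag{2.1}$$

The sheaf $\mathcal G$ is flabby, since any function can be extended by $1$, so it has no higher cohomology. For $X=M$ or $Y$ the sheaf of smooth functions has none either, by partitions of unity. The connecting maps of (2.1) and of the exponential sequence therefore give isomorphisms
$$H^1(X,\mathcal D)\simeq H^2(X,\underline{\mathbf C}^\times)\simeq H^3(X,\mathbf Z).\tag{2.2}$$
They commute with pull-back because both sequences do.

## 3. An exact sequence

Let $\mathcal F$ be either $\mathcal D$ or the sheaf $\Omega^k$ of $k$-forms. I write pull-backs as substitutions. For example, if $c\in\mathcal F(Y^{[2]})$ and $s$ is a local section of $\pi$, then $c(s,y)$ is the pull-back of $c$ by $y\mapsto(s(\pi(y)),y)$. Define the group of cocycles
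$$Z(\mathcal F)=\{c\in\mathcal F(Y^{[2]})\mid c(x,y)+c(y,z)=c(x,z)\text{ on }Y^{[3]}\}.\tag{3.1}$$
For $q\in\mathcal F(Y)$ let $\delta q(x,y)=q(y)-q(x)$. For $c\in Z(\mathcal F)$ let $\partial c$ be the class of the Čech one-cocycle $c(s_\alpha,s_\beta)$. I claim that
$$0\to\mathcal F(M)\xrightarrow{\pi^*}\mathcal F(Y)\xrightarrow{\ \delta\ }Z(\mathcal F)\xrightarrow{\ \partial\ }H^1(M,\mathcal F)\xrightarrow{\pi^*}H^1(Y,\mathcal F)\tag{3.2}$$
is exact.

To prove it, replace $M$ by a variable open set $U$ and $Y$ by $\pi^{-1}(U)$. The first three groups become sheaves on $M$, forming a complex
$$0\to\mathcal F\to\pi_*\mathcal F\to\mathcal Z\to0.\tag{3.3}$$
This is exact over any $U$ on which $\pi$ has a section $s$. Indeed, $\pi^*$ is injective because $s^*\pi^*=1$. If $\delta q=0$ then $q(y)=q(s)$, so $q=\pi^*s^*q$. Finally, any cocycle $c$ satisfies
$$c(x,y)=c(s,y)-c(s,x),\tag{3.4}$$
so it is $\delta$ of $c(s,\cdot)$.

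Now take the long exact sequence of (3.3). Its connecting map sends $c$ to the class of $c(s_\beta,y)-c(s_\alpha,y)=-c(s_\alpha,s_\beta)$, so it is $-\partial$. In particular $\partial$ does not depend on the $s_\alpha$. This gives (3.2) with $H^1(M,\pi_*\mathcal F)$ as its last term. That group injects into $H^1(Y,\mathcal F)$, because a Čech one-cocycle for the cover $\{\pi^{-1}(U_\alpha)\}$ which is zero in cohomology is already a coboundary on that cover. The claim follows.

## 4. The Dixmier-Douady class

Call a marking of a bundle gerbe *multiplicative* if $e(x,y)e(y,z)=e(x,z)$. Every bundle gerbe has one. In each fibre of $Y$ choose a point $b$, and for each $y$ in that fibre choose $p(y)\in P_{(b,y)}$. Let $e(x,y)$ be the unique solution of
$$p(x)\,e(x,y)=p(y).\tag{4.1}$$
Associativity gives $p(x)\big(e(x,y)e(y,z)\big)=p(z)$, so $e$ is multiplicative. The product is then an isomorphism of marked bundles over $Y^{[3]}$, which says that the class $c$ of $(P,e)$ lies in $Z(\mathcal D)$.

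Conversely, let $(P,e)$ be any marked bundle whose class lies in $Z(\mathcal D)$. Equation (3.1) supplies a smooth product for which $e$ is multiplicative. This product is associative on the marked points, and hence everywhere by equivariance. Likewise, an isomorphism preserving multiplicative markings preserves products. So *$Z(\mathcal D)$ is the group of isomorphism classes of multiplicatively marked bundle gerbes on $Y$*. If $q$ is the class of a marked bundle $Q\to Y$, then $\delta q$ is the class of $\delta Q$ with its induced marking.

To identify $\partial c$, write $\sigma_{\alpha\beta}=e(s_\alpha,s_\beta)\,u_{\alpha\beta}$. By Section 2, the functions $u_{\alpha\beta}$ lift $c(s_\alpha,s_\beta)$ from $\mathcal D$ to $\mathcal G$. Since $e$ is multiplicative, (1.1) becomes
$$g_{\alpha\beta\gamma}=u_{\alpha\beta}\,u_{\beta\gamma}\,u_{\alpha\gamma}^{-1}.\tag{4.2}$$
This is the formula for the connecting map of (2.1). Hence $\partial c$ corresponds to $DD(P)$ under (2.2), whichever multiplicative marking is used. In particular $DD(P)$ is independent of all choices, natural and additive.

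For $\mathcal F=\mathcal D$ the end of (3.2) now reads
$$\mathcal D(Y)\xrightarrow{\ \delta\ }Z(\mathcal D)\xrightarrow{\ DD\ }H^3(M,\mathbf Z)\xrightarrow{\ \pi^*\ }H^3(Y,\mathbf Z).\tag{4.3}$$
Every bundle on $Y$ can be marked, and every bundle gerbe can be multiplicatively marked. So exactness at $Z(\mathcal D)$ is (A), and exactness at $H^3(M,\mathbf Z)$ is the criterion in (C).

## 5. Connections and curvature

By (3.4), the part of $P$ over $U_\alpha$ is $\delta Q_\alpha$ for a bundle $Q_\alpha$ on $\pi^{-1}(U_\alpha)$. Any connection on $Q_\alpha$ induces a bundle gerbe connection $\nabla_\alpha$ there. Let $\rho_\alpha$ be a partition of unity on $M$ subordinate to the cover. Compatibility with the product is an affine condition, and $\rho_\alpha$ has the same value at $(x,y)$, $(y,z)$ and $(x,z)$. Hence $\sum\rho_\alpha\nabla_\alpha$ is a bundle gerbe connection.

Now let $\nabla$ be any bundle gerbe connection. Curvatures add under tensor product, so $F_\nabla\in Z(\Omega^2)$. Since $H^1(M,\Omega^2)=0$, the sequence (3.2) gives $f$ with $\delta f=F_\nabla$. For any such $f$ we have $\delta(df)=dF_\nabla=0$, so (3.2) for $\Omega^3$ gives a unique $\omega$ with $\pi^*\omega=df$. It is closed because $\pi^*d\omega=0$ and $\pi^*$ is injective.

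To find its class, put $f_\alpha=s_\alpha^*f$ and let $A_{\alpha\beta}$ be the connection form of $\nabla$ in the section $\sigma_{\alpha\beta}$. Refine the cover so that $g=\exp h$. With $\check\delta$ the Čech coboundary, $DD(P)$ is represented by the integer cocycle $n=\check\delta h/2\pi i$. Then
$$\omega=df_\alpha,\qquad f_\beta-f_\alpha=dA_{\alpha\beta},\qquad\check\delta A=dh,\qquad\check\delta h=2\pi i\,n.\tag{5.1}$$
The first equation is the pull-back of $\pi^*\omega=df$ by $s_\alpha$. The second is the pull-back of $\delta f=F_\nabla$ by $(s_\alpha,s_\beta)$. The third comes from taking connection forms on both sides of (1.1). Equations (5.1) are the steps which define the isomorphism from de Rham to Čech cohomology, so $[\omega/2\pi i]$ is the image of $[n]$. This proves (B).

Any other closed form in the class of $\omega$ is $\omega+d\eta$ for a two-form $\eta$ on $M$, and it is obtained from the curving $f+\pi^*\eta$. This proves the second assertion of (C).

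## 6. The path fibration

Let $M$ be connected and finite dimensional. Let $Y$ be the space of paths $[0,1]\to M$ starting at a base point, and let $\pi$ take a path to its end point. One may use smooth paths, which form a second countable manifold modelled on nuclear Fréchet spaces [11], or paths of finite energy, which form a second countable Hilbert manifold [12, §§2.3–2.4]. Both kinds of model space have smooth bump functions. A Lindelöf manifold with smooth bump functions has smooth partitions of unity [11, Theorem 16.10], so $Y$ satisfies the assumptions of Section 1.

The map $\pi$ is onto and locally trivial. Indeed, for $m'$ near $m$ choose an isotopy $\phi^{m'}_t$ of $M$, smooth in $(m',t)$, which starts at the identity and carries $m$ to $m'$. Sending $(m',\gamma)$ to the path $t\mapsto\phi^{m'}_t(\gamma(t))$, for $\gamma$ ending at $m$, is a local trivialisation.

Shrinking each path to its initial point contracts $Y$, so $H^3(Y,\mathbf Z)=0$. By (4.3), every class in $H^3(M,\mathbf Z)$ is therefore the Dixmier-Douady class of a bundle gerbe on $Y$. By Section 5, every form representing it occurs as $\omega/2\pi i$. This completes the proof of the theorem.

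The piecewise smooth paths used in [1] have finite energy, so the bundle gerbe, connection and curving can be restricted to them. The sections $s_\alpha$ can be chosen to take values in smooth paths, so restriction changes neither the class nor the three-form. If $M$ is disconnected, use one base point in each component.
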